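\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rf}{\mathcal{R}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}

\begin{document}

\title[Vlasov--Poisson: rough domains and the critical dimension]{The Vlasov--Poisson system with specular reflection: rough domains and the critical dimension for global flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that renormalized solutions of the Vlasov--Poisson system with specular reflection are Lagrangian in every open set of locally finite perimeter in $\R^d$, $d\ge3$, and that they exist for all data of finite mass and energy. This was known for $C^{2,1}$ domains. We then show that the flow of every finite-energy solution is globally defined if and only if $d\le4$. For each $d\ge5$ and each domain, including $\R^d$, we construct solutions that conserve mass and energy although almost every particle reaches infinite speed in finite time. We also construct nonzero finite-energy solutions with compact support in time.
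\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth solution of a transport equation is constant along characteristics. The theory of DiPerna--Lions \cite{DL89} and Ambrosio \cite{Amb04} extends this principle to rough vector fields. One of its main test cases is the Vlasov--Poisson system, for which the physical bounds are just finite mass and finite energy. In a container $\Omega\subset\R^d$ with a grounded, reflecting wall, the repulsive system is
\begin{equation}\label{eq.VP}
\left\{\begin{array}{ll}
\de_tf_t+v\cdot\nabla_xf_t+E_t\cdot\nabla_vf_t=0&\text{in }\Omega\times\R^d,\\
E_t=-\nabla U_t,\quad-\Delta U_t=\rho_t:=\int f_t\,dv&\text{in }\Omega,\\
U_t(x)=0,\quad f_t(x,v)=f_t(x,R_xv)&\text{for }x\in\de\Omega.
\end{array}\right.
\end{equation}
Here $f\ge0$, $n$ is the inner unit normal, and $R_xv=v-2(v\cdot n(x))n(x)$.

For $\Omega=\R^d$, Ambrosio, Colombo, and Figalli \cite{ACF17}, building on \cite{ACF15,BBC16}, proved that renormalized solutions are transported by a Maximal Regular Flow. Its trajectories may a priori blow up, and they excluded this for finite-energy solutions when $d\le4$ \cite[Corollary 2.3]{ACF17}. In domains, weak solutions and their traces were studied in \cite{Guo93,Mis00}. Fern\'andez-Real \cite[Theorems 2.7--2.9]{FR18} obtained the Lagrangian structure, existence, and global flows for $d=3,4$ in domains of class $C^{2,1}$. That regularity is used to flatten the wall and to compare the Green function with that of a half-space.

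More recent results concern bounded solutions in low dimension. Classical solutions are global in smooth convex domains of $\R^3$ (see \cite{CI23} and its references) and in $\R^4$ \cite{Kat26}. For $d=3$, Wang \cite{Wan26} proved conservation of energy, Wu \cite{Wu26} propagated moments in $C^3$ domains, and Huang, Wu, and Xiong \cite{HWX26} disproved uniqueness, with solutions whose flows are global. To our knowledge, neither the assumption $C^{2,1}$ nor the restriction $d\le4$ had been improved. We replace the first by finite perimeter, which is what the Gauss--Green formula behind the weak formulation requires. We show that the second is sharp.

For rough domains we use no change of variables. The potential, extended by zero, is the Newtonian potential of the plasma and of the charge induced on the wall. Hence the logarithmic estimate of \cite{CDL08,BBC16,ACF17} holds across $\de\Omega$. We decompose a solution into arcs by Smirnov's theorem \cite{Smi93}, as in \cite{BB20}, and join the arcs at the wall. As for classical billiards \cite[Chapter 6]{CFS82}, finiteness of the boundary flux prevents collisions from accumulating.

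For $d\ge5$ we first build an accelerator out of positive external charges. Using finite energy, it brings a set of particles of positive measure from infinite speed and sends it back there. Its lenses use the alternating-gradient principle of \cite{CLS52}. (A multiscale family of packets, with a fixed point on surviving trajectories, also appears in \cite{HWX26}, where it amplifies perturbations.) We then replace external charge by many tiny copies of the accelerator. This turns a fixed fraction of it into plasma, and we iterate. The scheme is modelled on the constructions of Scheffer, Shnirelman, and De Lellis--Sz\'ekelyhidi for the Euler equations \cite{Sch93,Shn97,DLS10}.

Section~\ref{sec.main} contains the statements. Section~\ref{sec.flow} constructs the flow, and Section~\ref{sec.ex} treats existence and the case $d\le4$. The accelerator is built in Section~\ref{sec.acc} and the iteration is carried out in Section~\ref{sec.iter}.

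\section{Main results}\label{sec.main}

Throughout, $d\ge3$ and $\Omega\subset\R^d$ is a nonempty open set of locally finite perimeter. Lipschitz domains, convex domains, and $\R^d$ are examples. We write $\de^*\Omega$ for the reduced boundary and $n$ for its inner normal \cite[Section 3.5]{AFP00}. Given $T>0$, set
\[
\gamma^\pm=\{(t,x,v)\in(0,T)\times\de^*\Omega\times\R^d:\pm v\cdot n(x)>0\},\qquad dm=|v\cdot n|\,dt\,d\mathcal H^{d-1}dv .
\]
The map $\Rf(t,x,v)=(t,x,R_xv)$ exchanges $\gamma^+$ and $\gamma^-$ and preserves $m$. We put $D=\Omega\times\R^d$, $z=(x,v)$, and $b_t(z)=(v,E_t(x))$.

Let $\Gamma$ be the fundamental solution of $-\Delta$ and $G_\Omega$ the Green function of $\Omega$. Let $\G\rho=\int_\Omega G_\Omega(\cdot,y)\rho(y)\,dy$, extended by zero outside $\Omega$. We call $E$ a \emph{Coulomb field} if $E_t=-\nabla\Gamma*\mu_t$ for a measurable family of signed measures with $\operatorname{ess\,sup}_t|\mu_t|(\R^d)<\infty$. By \eqref{eq.bal} below, $-\nabla\G\rho_t$ is a Coulomb field whenever $\rho\in L^\infty((0,T);L^1(\Omega))$.

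\begin{defi}[Eulerian solutions]\label{defi.sol}
Let $E$ be a Coulomb field. A bounded function $u$ on $(0,T)\times D$ is a \emph{distributional solution} with datum $u_0$ if there is a function $u^+$ on $\gamma^+$, $m$-integrable on bounded sets, such that for all $\varphi\in C^1_c([0,T)\times\R^{2d})$
\begin{equation}\label{eq.weak}
\int_D\varphi_0u_0\,dz+\int_0^T\!\!\int_D(\de_t\varphi+b\cdot\nabla\varphi)\,u\,dz\,dt+\int_{\gamma^+}(\varphi-\varphi\circ\Rf)\,u^+dm=0 .
\end{equation}
A Borel function $f\ge0$ is a \emph{renormalized solution} if $\beta(f)$ is a distributional solution with datum $\beta(f_0)$ for all $\beta\in C^1\cap L^\infty(\R)$. It has the \emph{commutativity property} if $\beta(f)^+=\beta(f^+)$ for a single function $f^+$. It solves \eqref{eq.VP} if, in addition, $f\in L^\infty((0,T);L^1(D))$ and $E_t=-\nabla\G\rho_t$.
\end{defi}

\begin{rem}
In \cite{FR18} the test functions vanish near the grazing set and near $\{0\}\times\de\Omega\times\R^d$. For $C^{2,1}$ domains this gives the same notion. Indeed, let $\mathsf d$ be the signed distance to $\de\Omega$. Testing with $\varphi\,(1-\mathsf d/\eps)_+$ gives $|u^+|\le\|u\|_\infty$. Now cut off a general $\varphi$ where $|\mathsf d|+|v\cdot\nabla\mathsf d|<\eps$ or $|\mathsf d|+t<\eps$, as in \cite[Lemma 3.5]{FR18}. The error tends to zero, because $\int_0^T\int_{B_R\cap\{|\mathsf d|<\eps\}}(1+|E|)\to0$.
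\end{rem}

A \emph{specular curve} is a right-continuous map $\zeta=(X,V):I\to\R^{2d}$ on an interval $I\subset[0,T]$ with the following properties. Its jump times are interior to $I$, and each compact subinterval contains finitely many. Between jumps, and up to them, it is a locally absolutely continuous solution of $\dot\zeta=b_t(\zeta)$. At a jump, $(t,\zeta(t-))\in\gamma^-$ and $(t,\zeta(t))=\Rf(t,\zeta(t-))$. Note that $X$ and $|V|$ are locally absolutely continuous. The next notion is that of \cite[Definition 4.3]{FR18}, with locally finitely many reflections.

\begin{defi}[Maximal Specular Flow]\label{defi.flow}
A \emph{Maximal Specular Flow} assigns to each $s\in[0,T]$ and a.e.\ $z\in D$, measurably in $z$, a specular curve $Z(\cdot,s,z)$ on a relatively open interval $I_{s,z}\subset[0,T]$. With $A_{s,t}=\{z:t\in I_{s,z}\}$, we require that:
\begin{enumerate}[(a)]
\item $s\in I_{s,z}$ and $Z(s,s,z)=z$;
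\item $Z(t,s,\cdot)_\#(1_{A_{s,t}}dz)\le C1_D\,dz$, with $C$ independent of $t$;
\item $|Z(t,s,z)|\to\infty$ as $t$ tends to an endpoint of $I_{s,z}$ that is not in $I_{s,z}$.
\end{enumerate}
A Borel function $f$ on $[0,T]\times D$ is \emph{Lagrangian} if, for all $s,t$, we have $f_t(Z(t,s,z))=f_s(z)$ for a.e.\ $z\in A_{s,t}$.
\end{defi}

The first result identifies the two descriptions.

\begin{thm}\label{thm.lag}
Let $E$ be a Coulomb field, for instance the field of a solution of \eqref{eq.VP}.
\begin{enumerate}[(i)]
\item There is a unique Maximal Specular Flow. Up to null sets, $Z(t,s,\cdot)$ is a measure-preserving bijection from $A_{s,t}$ to $A_{t,s}$ with inverse $Z(s,t,\cdot)$.
\item Bounded distributional solutions and renormalized solutions are Lagrangian, after modification on a null set of positive times.
\item Every Lagrangian $f\ge0$ is a renormalized solution with the commutativity property, and $\beta(f)\in C([0,T];L^1(D\cap B_R))$ for all $R>0$ and $\beta\in C^1\cap L^\infty(\R)$.
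\end{enumerate}
\end{thm}

We always use the Lagrangian representative. The energy of a solution of \eqref{eq.VP} is
\[
\En(t)=\int_D|v|^2f_t\,dz+\int_\Omega|E_t|^2dx=\int_D|v|^2f_t\,dz+\iint G_\Omega(x,y)\rho_t(x)\rho_t(y)\,dx\,dy .
\]

\begin{thm}\label{thm.ex}
Let $0\le f_0\in L^1(D)$ have finite energy. Then \eqref{eq.VP} has a global Lagrangian solution $f\in C([0,\infty);L^1(D))$ with datum $f_0$. Its mass is constant, $E\in C([0,\infty);L^1_{\rm loc}(\R^d))$, and $\En(t)\le\En(0)$ for all $t\ge0$.
\end{thm}

\begin{thm}\label{thm.low}
Let $d\in\{3,4\}$, and let $f$ be any renormalized solution of \eqref{eq.VP} with $\int_0^T\En\,dt<\infty$. Then $I_{s,z}=[0,T]$ for every $s$ and $f_s$-a.e.\ $z$. Consequently $f_t$ is the image of $f_0$ under the flow, and $\int_D\psi(f_t)\,dz$ is constant for every Borel $\psi\ge0$ with $\psi(0)=0$.
\end{thm}

The last theorem shows that this fails in every higher dimension.

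\begin{thm}\label{thm.high}
Let $d\ge5$ and $\eps>0$. Let $\bar\rho\ge0$ be continuous on $\R\times\Omega$, $1$-periodic in $t$, and zero for $x$ outside a compact subset of $\Omega$. Put $\bar E_t=-\nabla\G\bar\rho_t$. There is a $1$-periodic renormalized solution $f$ of \eqref{eq.VP}, with $(1+|v|^2)f\in C(\R;L^1)$ and $E\in C(\R;L^2)$, such that:
\begin{enumerate}[(i)]
\item $\rho=0$ wherever $\bar\rho=0$, and $\int\rho_t\,dx=\int\bar\rho_t\,dx$ for all $t$;
\item for every $s$ and $f_s$-a.e.\ $z$, the trajectory through $(s,z)$ blows up within time $\eps$, both forward and backward;
\item $\int|v|^2f_t\,dz+\|E_t-\bar E_t\|_2^2\le\eps$ for all $t$.
\end{enumerate}
If $\bar\rho_t\not\equiv0$ for all $t$, and $\bar\En$ is any continuous $1$-periodic function with $\bar\En(t)>\|\bar E_t\|_2^2$, then (iii) can be replaced by
\begin{enumerate}
\item[(iii$'$)] $\En(t)=\bar\En(t)$ for all $t$.
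\end{enumerate}
\end{thm}

\begin{rem}
Taking $\bar\rho$ and $\bar\En$ independent of time gives a solution that has all the properties in Theorem~\ref{thm.ex}, conserves energy, and has $f_0$-a.e.\ trajectory blowing up. Taking $\bar\rho\not\equiv0$ that vanishes near integer times, and keeping one period, gives a nonzero solution with compact support in time. If we start that solution when its energy is largest, it satisfies $\En(t)\le\En(0)$ and loses all its mass in finite time. In particular \cite[Corollary 2.3]{ACF17} is sharp in the dimension, and the question of energy conservation in \cite[Remark 2.4]{ACF17} has a negative answer for renormalized solutions when $d\ge5$.
\end{rem}

\begin{rem}
The solutions we construct for $d\ge5$ are unbounded, and we do not claim that they are limits of regularized solutions. We do not decide whether, for $d\ge5$, each finite-energy datum has \emph{some} solution with a global flow.
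\end{rem}

\subsection{Notation and potential theory}
Balls $B_R$ are open and centered at $0$, and $|\cdot|_\infty$ is the maximum norm. We use the following classical facts, valid in every open set when $d\ge3$ \cite[Chapter IV]{Lan72}. The Green function is symmetric, $0\le G_\Omega(x,y)\le\Gamma(x-y)$, and $\|\nabla\G\rho\|_2^2=\int\rho\,\G\rho$ for $0\le\rho\in L^1$. Let $\omega_y$ be the harmonic measure at $y\in\Omega$, which has mass at most one. Then $\Gamma(\cdot-y)-\Gamma*\omega_y$ equals $G_\Omega(\cdot,y)$ in $\Omega$ and vanishes a.e.\ outside $\Omega$. Integrating in $y$, for $\rho\in L^1(\Omega)$ we get
\begin{equation}\label{eq.bal}
\G\rho=\Gamma*(\rho-\hat\rho)\quad\text{a.e.\ in }\R^d,\qquad\hat\rho=\int\omega_y\,\rho(y)\,dy,\qquad|\hat\rho|(\R^d)\le\|\rho\|_1 .
\end{equation}
By the Riesz--Kolmogorov criterion, $\nabla\G:L^1\to L^1(B_R)$ is therefore compact for each $R$.

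\section{The Maximal Specular Flow in sets of finite perimeter}\label{sec.flow}

Fix a Coulomb field $E$. Let $\eta$ be a finite measure on specular curves defined on compact intervals $I_\zeta=[t^-_\zeta,t^+_\zeta]$ of positive length. Its \emph{occupation measure} is $\int\int_{I_\zeta}\delta_{(t,\zeta(t))}\,dt\,d\eta$. We call $\eta$ \emph{regular} if this measure is at most $C1_D\,dt\,dz$. In that case $\eta$-a.e.\ curve satisfies $X(t)\in\Omega$ for a.e.\ $t$.

\subsection{Uniqueness}
We first show that curves reaching the wall transversally have to reflect.

\begin{lem}\label{lem.cross}
If $\eta$ is regular, then $\eta$-a.e.\ curve satisfies $(t,\zeta(t))\notin\gamma^-$ for all $t<t_\zeta^+$, and $(t,\zeta(t-))\notin\gamma^+$ for all $t>t^-_\zeta$.
\end{lem}
\begin{proof}
We may assume that all curves lie in $B_R$. Let
\[
S_r=\{x\in\Omega\cap B_R:|B_r(x)\cap\Omega|\le\tfrac12|B_r|\}.
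\]
Since $1_\Omega\in BV_{\rm loc}$, we have $\int_{B_R}|1_\Omega(x+h)-1_\Omega(x)|\,dx\le C|h|$ for $|h|\le1$. Averaging over $h\in B_r$ gives $|S_r|\le Cr$. By regularity and Fatou's lemma, for $\eta$-a.e.\ curve
\begin{equation}\label{eq.time}
\liminf_{r\to0}r^{-1}|\{t:X(t)\in S_r\}|<\infty .
\end{equation}
Suppose that $(t,\zeta(t))=(t,x,v)\in\gamma^-$ and $t<t^+_\zeta$. By De Giorgi's theorem \cite[Theorem 3.59]{AFP00}, $(\Omega-x)/r$ converges locally in measure to $\{y:y\cdot n(x)>0\}$. Also $X(t+ra)=x+rav+o(r)$, locally uniformly in $a\ge0$. Thus, for any $N$ and all small $r$, we have $X(t+ra)\in S_r$ for a.e.\ $a\in[2/|v\cdot n|,N]$. This contradicts \eqref{eq.time}. The second claim follows by reversing time.
\end{proof}

\begin{prop}\label{prop.uniq}
Let $\pi$ be a finite measure on pairs of curves, each of whose marginals is absolutely continuous with respect to a regular measure. Suppose that $\zeta(s)=\zeta'(s)$ at a time $s$ depending measurably on the pair. Then $\zeta=\zeta'$ in the interior of $I_\zeta\cap I_{\zeta'}$ for $\pi$-a.e.\ pair.
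\end{prop}
\begin{proof}
By exhaustion, assume that both marginals are regular and that all curves lie in $B_R$. For $0<r<1$ put $k_r(x)=|x|^{1-d}(r+|x|)^{-1}$. If $|x|\le|x'|$, then
\[
|\nabla\Gamma(x)-\nabla\Gamma(x')|\le C|x|^{1-d}\min\{1,|x-x'|/|x|\}\le C(r+|x-x'|)\,k_r(x).
\]
Hence $g_t=Ck_r*|\mu_t|$ satisfies
\[
\frac{|E_t(x)-E_t(x')|}{r+|x-x'|}\le g_t(x)+g_t(x'),\qquad\int_{B_R}g_t\,dx\le C\log\frac2r .
\]
Let $t_1$ be the first time after $s$ at which one of the curves jumps or ends. For $\eps,\delta\in(0,1)$ consider on $[s,t_1)$ the function
\[
\Phi=\log\Big(1+\frac{|X-X'|}{\eps\delta}+\frac{|V-V'|}{\delta}\Big).
\]
With $r=\eps\delta$ we have $\Phi(s)=0$ and $|\dot\Phi|\le\eps^{-1}+\eps g_t(X)+\eps g_t(X')$. By regularity,
\[
\int\sup_{[s,t_1)}\Phi\,d\pi\le\frac C\eps+C\eps\log\frac2{\eps\delta}.
\]
Divide by $|\log\delta|$, let $\delta\to0$ using Fatou's lemma, and then let $\eps\to0$. This gives $\zeta=\zeta'$ on $[s,t_1)$ for a.e.\ pair.

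If both curves continue past $t_1$, their common left limit lies in $\gamma^-$. By Lemma~\ref{lem.cross} both jump, so they agree at $t_1$. We conclude forward in time by induction on the number of jumps. The backward argument is the same, since by Lemma~\ref{lem.cross} a curve jumps at $t>t_\zeta^-$ exactly when $(t,\zeta(t))\in\gamma^+$.
\end{proof}

\subsection{Superposition}
An \emph{arc} is a specular curve on a compact interval of positive length, without jumps. We use Smirnov's theorem \cite{Smi93} in the following form (see \cite[Section 3]{BB20}). \emph{Let $w\ge0$ have compact support in $[0,T]\times\R^{2d}$, let $w(1,b)\in L^1$, and suppose that $\lambda={\rm div}_{t,z}(w(1,b))$ is a finite measure on $\R^{1+2d}$. Then there is a finite measure on arcs with occupation measure $w\,dt\,dz$, whose initial and final points in space-time are distributed as $\lambda^+$ and $\lambda^-$.} No cycles occur, since time increases along the field.

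By \eqref{eq.weak}, a distributional solution has a weakly$^*$ continuous representative on $[0,T]$, equal to $u_0$ at time $0$. By the Gauss--Green formula, $u=1$ is a solution with $u^+=1$. Let $\psi_R\in C_c^\infty(B_{R+1};[0,1])$ be a function of $|z|$ equal to $1$ on $B_R$.

\begin{prop}\label{prop.sup}
Let $u\ge0$ be a weakly$^*$ continuous distributional solution. There is a regular measure $\Pi_{u,R}$ on specular curves such that:
\begin{enumerate}[(a)]
\item for every $s\in[0,T]$, the points $\zeta(s)$ with $s\in I_\zeta$ are distributed as $\psi_Ru_s1_D\,dz$;
\item the points $(t,\zeta(t))$, summed over all jump times $t$, are distributed as $\nu=\psi_Ru^+1_{\gamma^+}m$;
\item each curve starts at time $0$ or outside $B_R$, and ends at time $T$ or outside $B_R$.
\end{enumerate}
\end{prop}
\begin{proof}
\step{Step 1: Arcs.} Let $w=\psi_Ru$, extended by zero outside $(0,T)\times D$. Since $\psi_R$ is invariant under reflection, \eqref{eq.weak} gives
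\[
{\rm div}_{t,z}(w(1,b))=\psi_Ru_0\,\delta_{t=0}-\psi_Ru_T\,\delta_{t=T}+u\,b\cdot\nabla\psi_R+\nu-\Rf_\#\nu .
\]
These five measures are finite and mutually singular. Let $\eta$ be given by Smirnov's theorem. It is regular. By Lemma~\ref{lem.cross}, almost no arc starts in $\gamma^-$, so $\nu\ge0$. Denote by $\mathsf i(\eta)$ and $\mathsf f(\eta)$ the distributions of initial and final points. Then
\[
\mathsf i(\eta)=\nu+\nu_{\rm in},\qquad\mathsf f(\eta)=\Rf_\#\nu+\nu_{\rm out},
\]
where $\nu_{\rm in}$ and $\nu_{\rm out}$ do not charge $\gamma^\pm$ and are concentrated on the sets described in (c).

\step{Step 2: Joining the arcs.} Let $\eta_p$ be the disintegration of $\eta$ with respect to the initial point $p$. Choose $p$ according to $\nu_{\rm in}$, and an arc according to $\eta_p$. If the arc ends at $p'\in\gamma^-$, continue with an arc chosen according to $\eta_{\Rf p'}$, and so on. Otherwise stop. Let $\eta^j$ be the distribution of the $j$-th arc.

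If $\sum_{j\le N}\eta^j\le\eta$, then $\mathsf i(\sum_{j\le N+1}\eta^j)\le\nu_{\rm in}+\nu$. All these measures have the disintegration $\eta_p$, so $\sum_{j\le N+1}\eta^j\le\eta$. By induction $\eta'=\eta-\sum_j\eta^j\ge0$. As $\eta$ is finite, the process stops after finitely many arcs almost surely. Let $\Pi_{u,R}$ be the distribution of the joined curves.

It remains to show that $\eta'=0$. By construction $\mathsf i(\eta')=\Rf_\#(1_{\gamma^-}\mathsf f(\eta'))$. Comparing masses, $\mathsf f(\eta')$ is concentrated on $\gamma^-$. Since $\Rf$ does not change the time, $\int(t^+_\zeta-t^-_\zeta)\,d\eta'=0$, and so $\eta'=0$.

This proves (b), (c), and (a) for a.e.\ $s$. For fixed $s\in(0,T)$, almost no curve starts, ends, or jumps at $s$. Hence both sides of (a) are weakly continuous on $[0,T]$, and (a) holds for every $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.lag}}
\begin{proof}
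\step{Step 1: The trajectories.} Fix $s$ and an integer $R$, and disintegrate $\Pi_{1,R}$ on $\{s\in I_\zeta\}$ with respect to $z=\zeta(s)\in D\cap B_R$. Restrict each curve to the component of $s$ in $\{t:|\zeta(t)|<R\}$. Apply Proposition~\ref{prop.uniq} to two curves chosen independently given $z$. Together with Proposition~\ref{prop.sup}(c), it shows that the restricted curve is determined by $z$. Coupling $\Pi_{1,R}$ and $\Pi_{1,R'}$ in the same way shows that these curves extend each other as $R$ grows. Their union is $Z(\cdot,s,z)$. By construction $\limsup|Z|=\infty$ at any endpoint not in $I_{s,z}$. The same coupling gives the following fact.
\begin{itemize}
\item[$(*)$] If $\eta$ is regular and $\zeta(s)$ has an absolutely continuous distribution on $D$, then $\eta$-a.e.\ curve defined at $s$ satisfies $I_\zeta\subset I_{s,\zeta(s)}$, and $\zeta=Z(\cdot,s,\zeta(s))$ in the interior of $I_\zeta$.
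\end{itemize}

\step{Step 2: Proof of (i) and (ii).} Let $u$ be as in Proposition~\ref{prop.sup}. Let $A^R_{s,t}$ be the set of $z\in A_{s,t}$ whose trajectory stays in $B_R$ between the times $s$ and $t$. Restrict $\Pi_{u,R}$ to the curves that are defined and lie in $B_R$ between $s$ and $t$. By $(*)$, the points $\zeta(s)$ and $\zeta(t)$ then have densities $u_s1_{A^R_{s,t}}$ and $u_t1_{A^R_{t,s}}$. Moreover $\zeta(t)=Z(t,s,\zeta(s))$ and $\zeta(s)=Z(s,t,\zeta(t))$. Let $R\to\infty$. The case $u=1$ shows that $Z(t,s,\cdot)$ is a measure-preserving bijection with the stated inverse. The general case then shows that $u$ is Lagrangian.

For each $R$, preservation of measure gives
\[
\int_D\int_{I_{s,z}}\Big|\frac d{dt}\psi_R(Z(t,s,z))\Big|\,dt\,dz\le\int_0^T\!\!\int_D|b\cdot\nabla\psi_R|\,dz\,dt<\infty .
\]
Thus a.e.\ trajectory crosses $B_{R+1}\setminus B_R$ finitely many times, and the upper limit in Step 1 is a limit. So $Z$ is a Maximal Specular Flow. By $(*)$, the trajectories of any other one are restrictions of those of $Z$, and by Definition~\ref{defi.flow}(c) they coincide with them. This proves (i).

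For (ii), a bounded solution becomes nonnegative after adding a constant. If $f$ is renormalized, the weakly$^*$ continuous representative $u$ of $\arctan f$ is Lagrangian. We have $u_t<\pi/2$ a.e.\ for a.e.\ $t$, hence by transport for every $t$. So $\tan u$ is the required representative.

\step{Step 3: Proof of (iii).} Let $f$ be Lagrangian and $\Pi=\Pi_{1,R}$. By $(*)$ there is a measurable function $F(\zeta)$ such that, for each $t$, we have $f_t(\zeta(t))=F(\zeta)$ for $\Pi$-a.e.\ curve defined at $t$.

Consider the finite measure on curves with one marked jump that is induced by $\Pi$. Disintegrate it with respect to the marked point $p\in\gamma^+$. By Proposition~\ref{prop.uniq}, two curves chosen independently given $p$ agree near the time of $p$. They therefore have the same value of $F$. Hence there is a function $f^+$ such that $F(\zeta)=f^+(p)$ at every jump $p$ of a.e.\ curve.

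Let $\varphi\in C^1_c([0,T)\times B_R)$. Along each curve,
\[
1_{\{t^-_\zeta=0\}}\varphi_0(\zeta(0))+\int_{I_\zeta}(\de_t\varphi+b\cdot\nabla\varphi)(t,\zeta(t))\,dt+\sum_{\text{jumps }p}(\varphi-\varphi\circ\Rf)(p)=0 .
\]
Multiply by $\beta(F)$ and integrate against $\Pi$. This gives \eqref{eq.weak} for $\beta(f)$, with trace $\beta(f^+)$. Since \eqref{eq.weak} determines the trace, the functions $f^+$ obtained on different balls are consistent. Finally, on $B_R$ the measure $\beta(f_t)1_D\,dz$ is the distribution of $\zeta(t)$ under $\beta(F)\Pi$, so it is weakly continuous in $t$. The same holds for $\beta^2$, which gives strong continuity.
\end{proof}

\section{Proof of Theorems~\ref{thm.ex} and \ref{thm.low}}\label{sec.ex}

\begin{proof}[Proof of Theorem~\ref{thm.ex}]
\step{Step 1: Approximation.} Let $f_0^n=\min\{f_0,n\}1_{B_n}$. Let $S_n$ be convolution in $x$ with an even smooth probability kernel supported in a ball of radius at most $1/n$. As $0\le G_\Omega\le\Gamma$, the map $\nabla\G:L^{2d/(d+2)}\to L^2$ is continuous. We can thus choose $S_n$ so that $\|\nabla\G S_n\rho_0^n\|_2^2\le\|E_0\|_2^2+1/n$. The kernel of $S_n\G S_n$ is symmetric and has bounded derivatives of all orders.

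Given a time step $h\le1/n$, define $f^n$ successively on the intervals $[ih,(i+1)h]$, as the function transported by the flow of the field
\[
E_t^n=\tilde E^n_{ih},\qquad\text{where }\tilde E_t^n=-\nabla S_n\G S_n\rho_t^n .
\]
These are Coulomb fields, bounded independently of $h$. Hence the flow is global and $f^n_t$ is equimeasurable with $f_0^n$. On $[0,n]$ the velocities are bounded independently of $h$, so $|E^n-\tilde E^n|\le C_nh$ there. Differentiating along trajectories,
\[
\frac d{dt}\Big(\int|v|^2f^n_t\,dz+\|\nabla\G S_n\rho^n_t\|_2^2\Big)=2\int v\cdot(E_t^n-\tilde E_t^n)f_t^n\,dz .
\]
For $h$ small enough we obtain
\begin{equation}\label{eq.enn}
\int|v|^2f^n_t\,dz+\|\nabla\G S_n\rho^n_t\|_2^2\le\En(0)+2/n\qquad\text{for }0\le t\le n.
\end{equation}

\step{Step 2: The fields.} By \eqref{eq.enn}, $\int|X^n(t)-X^n(s)|f_0^n\,dz\le C|t-s|$ for $s,t\le n$. So, on bounded time intervals, the functions $f_t^n$ are tight and equi-integrable, and the maps $t\mapsto\rho^n_t$ are equicontinuous for the narrow topology. Along a subsequence, $\rho^n_t\rightharpoonup\rho_t$ weakly in $L^1$ for every $t$. Likewise $S_n\rho^n_{t_n}\rightharpoonup\rho_t$ whenever $t_n\to t$. By compactness of $\nabla\G$, both $E_t^n$ and $-\nabla\G S_n\rho_t^n$ converge in $L^1_{\rm loc}(\R^d)$ to $E_t=-\nabla\G\rho_t$. By dominated convergence this also holds in space-time.

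\step{Step 3: The limit.} We split $f^n$ into layers, in the spirit of \cite{ACF17}. Put $u^{n,k}=\min\{(f^n-k)_+,1\}$ for integers $k\ge0$. By Theorem~\ref{thm.lag}(iii) these are distributional solutions with traces in $[0,1]$. By \eqref{eq.weak} they are weakly$^*$ equicontinuous in time. Along a further subsequence, the traces converge weakly$^*$, and $u_t^{n,k}\rightharpoonup u_t^k$ weakly$^*$ for all $t$ and $k$. Each $u^k$ is a weakly$^*$ continuous distributional solution for $E$, and so is Lagrangian. Hence $f=\sum_ku^k$ is Lagrangian.

Since $\int(f_t^n-k)_+\le\int(f_0-k)_+$, we have $f^n_t\rightharpoonup f_t$ weakly in $L^1$ for every $t$. So $f$ has datum $f_0$, density $\rho_t$, and constant mass. The energy inequality follows from \eqref{eq.enn} by lower semicontinuity. By Theorem~\ref{thm.lag}(iii), $f$ is renormalized, and it is continuous in time for local convergence in measure. Tightness and equi-integrability upgrade this to continuity in $L^1$. The continuity of $E$ then follows from \eqref{eq.bal}.
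\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.low}]
We use the estimate of \cite[Corollary 2.3]{ACF17}. Let $g=\min\{f,1\}$ and $a=2+|v|$. By Theorem~\ref{thm.lag},
\begin{align*}
\int_Dg_s\int_{I_{s,z}}\Big|\frac d{dt}\log\log(2+|V|)\Big|\,dt\,dz&\le\int_0^T\!\!\int_D\frac{|E|\,g}{a\log a}\\
&\le\int_0^T\!\!\int_D\Big(\frac{|E|^2}{a^4\log^2a}+a^2f\Big),
\end{align*}
which is finite for $d\le4$. So $V$, and hence $X$, is bounded along $f_s$-a.e.\ trajectory, and $I_{s,z}=[0,T]$. Thus $Z(t,0,\cdot)$ is a measure-preserving bijection from $\{f_0>0\}$ to $\{f_t>0\}$ along which $f$ is constant.
\end{proof}

\section{An accelerator of finite energy}\label{sec.acc}

From now on $d\ge5$. We allow a positive external charge $\sigma$, placed where there are no particles.

\begin{defi}\label{defi.forced}
A \emph{forced solution} is a pair of nonnegative functions $f(t,x,v)$ and $\sigma(t,x)$, with $t\in\R$, that vanish for $x$ outside a compact subset of $\Omega$. With $U=\G(\rho+\sigma)$ and $E=-\nabla U$, we require that:
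\begin{itemize}
\item[(F1)] $(1+|v|^2)f$ and $\sigma$ belong to $C(\R;L^1)$, and $E\in C(\R;L^2)$;
\item[(F2)] $\de_t\beta(f)+{\rm div}_z(b\,\beta(f))=0$ in $\mathcal D'(\R^{1+2d})$ for all $\beta\in C^1\cap L^\infty(\R)$;
\item[(F3)] the set $O=\{\sigma>0\}$ is open, $\sigma$ is continuous on $O$, and $f=0$ on $O\times\R^d$.
\end{itemize}
\end{defi}

By (F1), (F3), and \eqref{eq.bal}, $U$ and $\nabla U$ are continuous on $O$. A forced solution with $\sigma=0$ is a renormalized solution of \eqref{eq.VP}, with zero trace. When $\Omega=\R^d$, forced solutions are preserved by the scaling
\begin{equation}\label{eq.scale}
f^{\tau,\ell}=\frac{\tau^{d-2}}{\ell^d}f\Big(\frac t\tau,\frac x\ell,\frac{\tau v}\ell\Big),\qquad\sigma^{\tau,\ell}=\frac1{\tau^2}\sigma\Big(\frac t\tau,\frac x\ell\Big),\qquad U^{\tau,\ell}=\frac{\ell^2}{\tau^2}U\Big(\frac t\tau,\frac x\ell\Big).
\end{equation}

\begin{prop}\label{prop.acc}
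For $\Omega=\R^d$ there is a forced solution $(F,S)$, with $F$ bounded and $\int F_0\,dz>0$, that vanishes for $(t,x)$ outside a compact subset of $(-\frac12,\frac12)\times B_1$.
\end{prop}

Each stage of the accelerator cuts a packet of particles into $K^d$ pieces. It then compresses each piece by a factor $\lambda$ in position, which stretches it by $\lambda$ in velocity. The self-field of the packets is negligible if $K^2\gg\lambda^{d-4}$, and the field energy is summable if $K\ll\lambda^{d-4}$. These conditions are compatible precisely when $d>4$. We fix
\[
q=2^{2d+12},\qquad\lambda=q^4,\qquad K=q^{2d-7},\qquad M=\lambda^2K,\qquad R=3\sqrt d,
\]
so that
\begin{equation}\label{eq.par}
\lambda^dM^{-2}=q^{-2},\qquad K^2\lambda^{2-d}=q^{-6},\qquad K\lambda^{4-d}=q^{9-2d}\le q^{-1}.
\end{equation}
In this section the constants $C$ depend only on $d$.

Fix $\chi\in C_c^\infty(B_3;[0,1])$ equal to $1$ on $B_2$, and a radial $e\in C_c^\infty(B_4\setminus\overline{B_1};[0,1])$ equal to $1$ on $B_3\setminus B_2$. For $h\in C^2(\R^d)$ with $\Delta h\le0$, set
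\[
\sigma[h]=-\Delta\big(\chi(\cdot/R)h\big)+C\|h\|_{C^1(B_{3R})}\,e(\cdot/R).
\]
For a suitable $C$ this function is nonnegative, and it is supported in $B_{4R}$. A radial shell exerts no force in its interior. Therefore
\begin{equation}\label{eq.cage}
\sigma[h]=-\Delta h\quad\text{and}\quad\nabla\Gamma*\sigma[h]=\nabla h\qquad\text{in }\overline{B_R}.
\end{equation}

\subsection{One stage}
Divide $[-1,1]^d$ into $K^d$ equal cubes, and let $\mathcal C$ be the set of their centers. Assign to each $c\in\mathcal C$ a time $s_c\in\{\frac12+\frac{2i}M:0\le i<\frac M4\}$, using each value $4K^d/M$ times. This number is an integer, since $d(2d-7)\ge2d+1$. Given a large $L$, put $\delta=L^{-1/2}$ and
\begin{gather*}
y_c(s)=(1+Ls)c,\qquad P_c=\{(s,y):0\le s<s_c,\ |y-y_c(s)|<R\},\\
Q_c^\delta=\{(y,p):|y-c|_\infty\le K^{-1}-\delta,\ |p|_\infty\le1-\delta\}.
\end{gather*}

\begin{lem}\label{lem.stage}
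For $L$ large there are continuous functions $\sigma_*,\sigma_c\ge0$ of $(s,y)$, bounded by $CL^4$ and with space-time integrals at most $CL$, such that
\[
\{\sigma_*>0\}\subset(0,L^{-2})\times B_{4R},\qquad\{\sigma_c>0\}\subset\{\tfrac18<s<s_c,\ R<|y-y_c(s)|<4R\},
\]
and the following holds. Let $(y(0),y'(0))\in Q_c^\delta$. Suppose that, as long as $(s,y(s))\in P_c$,
\[
y''=-\nabla\Gamma*(\sigma_*+\sigma_c)(s,y)+g(s),\qquad\text{with }\int|g|\,ds\le L^{-1}.
\]
Then, up to time $s_c$, the curve stays in $P_c$, avoids $\{\sigma_*>0\}$, and satisfies $|y'|\le CL$. Moreover
\begin{equation}\label{eq.end}
|y(s_c)-y_c(s_c)|_\infty<(\lambda K)^{-1},\qquad|y'(s_c)-Lc|_\infty<\lambda .
\end{equation}
\end{lem}
\begin{proof}
Fix $a\in C_c^\infty(0,1)$ with $\int a^2=1$, and let $a_L(s)=La(L^2s)$. Write $\tilde y=y-y_c$, $\tilde y_0=y(0)-c$, and $p_0=y'(0)$.

\step{Step 1: Splitting.} Choose a smooth convex function $H(y)=\sum_ih(y_i)$ with $h(0)=0$, $|h'|\le1$, and $h''\le C/\delta$, such that $\nabla H=c$ on each cube $\{|y-c|_\infty\le K^{-1}-\delta/2\}$. Set $\sigma_*(s,\cdot)=\sigma[-La_L(s)^2H]$. It has the stated bounds, as $\int_{B_{3R}}\Delta H\le C$.

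By \eqref{eq.cage}, on these cubes $\sigma_*$ vanishes and its force is $La_L^2c$. During $[0,L^{-2}]$ the speed is at most $CL$, so the curve moves by at most $C/L<\delta/2$ and stays in its cube. At $s=L^{-2}$ we get $(\tilde y,\tilde y')=(\tilde y_0,p_0)+O(1/L)$.

\step{Step 2: Focusing.} Define $r_1,r_2$ by $r_1=\lambda r_2$ and $2(r_1+r_2)=s_c$. Note that $r_1>1/8$. Let
\begin{gather*}
\omega(s)=\sqrt{d/(2r_1)}\;a_L(s-r_1)+\sqrt{d/(2r_2)}\;a_L(s-2r_1-r_2),\\
B=\omega\,{\rm diag}(1,-1,0,\dots,0),\qquad A=B'+B^2-\tfrac2d\,\omega^2\,{\rm Id}.
\end{gather*}
The matrix $A$ is diagonal with zero trace, $|A|\le CL^3$, and $\int|A|\le CL$. So $h_s(y)=-\frac12y\cdot A(s)y$ is harmonic, and $\sigma_c(s,y)=\sigma[h_s](y-y_c(s))$ has the stated support and bounds.

For $s\ge L^{-2}$, and while $|\tilde y|<R$, we have $\tilde y''=A\tilde y+g$. In terms of $p=\tilde y'-B\tilde y$ this reads
\[
\tilde y'=p+B\tilde y,\qquad p'=-\tfrac2d\,\omega^2\tilde y-Bp+g .
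\]
Here $\int(|B|+|g|)\le C/L$. The function $\frac2d\omega^2$ consists of two bumps of width $L^{-2}$, with integrals $1/r_1$ and $1/r_2$. By Gronwall's inequality the solution is bounded, and crossing the $i$-th bump changes $(\tilde y,p)$ into $(\tilde y,p-\tilde y/r_i)+O(1/L)$. Elsewhere the motion is free, up to $O(1/L)$.

Free flight for time $r$, followed by such a lens and another free flight for time $r$, is the map $(\tilde y,p)\mapsto(rp,-\tilde y/r)$. Composing these maps for $r_1$ and $r_2$ gives
\[
(\tilde y,\tilde y')(s_c)=(-\tilde y_0/\lambda,\,-\lambda p_0)+O(1/L).
\]
Since $\delta\gg1/L$, this proves \eqref{eq.end}. The unperturbed path is the polygon with vertices $\tilde y_0$, $\tilde y_0+r_1p_0$, $r_1p_0-\tilde y_0/\lambda$, and $-\tilde y_0/\lambda$. Thus $|\tilde y|\le2\sqrt d+O(1/L)<R$ throughout. Finally, $|B|\le CL$ gives $|y'|\le CL$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.acc}}
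\begin{proof}
By \eqref{eq.scale}, any compact support in $(t,x)$ will do. We describe the construction for $t\ge0$. For $t<0$ we use its image under $(t,v)\mapsto(-t,-v)$.

\step{Step 1: The tree of stages.} Let $\ell_k=(\lambda K)^{-k}$, $\tau_k=M^{-k}$, $L_k=2^kL_0$, and $\delta_k=L_k^{-1/2}$, with $L_0$ large. Note that $\ell_k/\tau_k=\lambda^k$. To each word $\alpha\in\mathcal C^k$ we attach a time $t_\alpha$, an affine path $\xi_\alpha$, and the \emph{frame of $\alpha$},
\[
s=(t-t_\alpha)/\tau_k,\qquad y=(x-\xi_\alpha(t))/\ell_k .
\]
In this frame we use Lemma~\ref{lem.stage} with $L=L_k$. The frames are defined by $t_\emptyset=0$, $\xi_\emptyset=0$, and
\[
t_{\alpha c}=t_\alpha+\tau_ks_c,\qquad\xi_{\alpha c}(t)=\xi_\alpha(t)+\ell_ky_c(s).
\]
Let $P_{\alpha,c}$, $\sigma_{\alpha,*}$, $\sigma_{\alpha,c}$ be the objects of the lemma written in the variables $(t,x)$, with the charges multiplied by $\tau_k^{-2}$. By \eqref{eq.scale} and Galilean invariance, these charges produce in the frame of $\alpha$ the forces of the lemma. Conclusion \eqref{eq.end} says that at time $t_{\alpha c}$ the particle lies in $Q=[-1,1]^{2d}$, in the frame of $\alpha c$.

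To account for the charge of the particles, let $\mathcal X$ be the set of families of trial densities $(\rho_{\alpha,c})$, for both directions of time, such that
\begin{equation}\label{eq.trial}
0\le\rho_{\alpha,c}\le L_k^{-2}\tau_k^{-2}\,1_{P_{\alpha,c}},\qquad\alpha\in\mathcal C^k .
\end{equation}
With the product of the weak$^*$ topologies, $\mathcal X$ is convex, compact, and metrizable. We call $\sigma_{\alpha,*}$, $\sigma_{\alpha,c}$, and $\rho_{\alpha,c}$ the \emph{charges of $\alpha$}. For an element of $\mathcal X$, let $E$ be the field generated by the charges of all words.

\step{Step 2: Interaction between stages.} In the frame of $\alpha\in\mathcal C^k$, set
\[
T_\alpha=\{0\le s\le1,\ |y|\le RL_k\},\qquad N_{\alpha,c}=\Big\{\tfrac18\le s\le1,\ |y-y_c(s)|\le\frac{L_k}{16K}\Big\}.
\]
The charges of $\alpha$ lie in $T_\alpha$. For $s\ge1/8$, both $\sigma_{\alpha,c}$ and $\rho_{\alpha,c}$ lie in $N_{\alpha,c}\cap\{s<s_c\}$. Since $\lambda\ge32R$,
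\[
T_{\alpha c}\subset N_{\alpha,c}\cap\{s\ge s_c\}\subset T_\alpha .
\]
At a fixed time, the sets $N_{\alpha,c}$ for different $c$ are at distance at least $L_k\ell_k/(8K)$ in the variable $x$. These facts give the following separation property.
\begin{itemize}
\item[(S)] Consider a point of $P_{\alpha,c}$ or of $\{\sigma_{\alpha,*}+\sigma_{\alpha,c}>0\}$. Apart from $\sigma_{\alpha,*}$, $\sigma_{\alpha,c}$, and the $\rho_{\alpha,c'}$, every charge present at that time lies in some $N_{\alpha',c'}$ at distance at least $L_j\ell_j/(8K)$ from the point. Here $\alpha'$ is the initial segment of $\alpha$ of some length $j\le k$, and the charge belongs to $\alpha'$ or to a word extending it.
\end{itemize}
The total space-time integral of the charges of $\alpha'\in\mathcal C^j$ and of its extensions is at most
\[
C\sum_{i\ge0}K^{di}L_{j+i}\frac{\ell_{j+i}^d}{\tau_{j+i}}=CL_j\frac{\ell_j^d}{\tau_j}\sum_{i\ge0}(2K\lambda^{2-d})^i\le CL_j\frac{\ell_j^d}{\tau_j}.
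\]
At the distance in (S), their field has $L^1_tL^\infty_x$ norm at most $CL_j^{2-d}\lambda^j$. In the frame of $\alpha$, the $\rho_{\alpha,c'}$ generate a field bounded by $CL_k^{-2}$. So, in that frame, the field of all charges other than $\sigma_{\alpha,*}$ and $\sigma_{\alpha,c}$ has $L^1_sL^\infty_y(P_c)$ norm at most
\[
CL_k^{-2}+C\sum_{j\le k}L_j^{2-d}\lambda^{j-k}\le CL_k^{-2}\le L_k^{-1}.
\]
Thus Lemma~\ref{lem.stage} applies at every stage.

Near $P_{\alpha,c}$ the charge density is bounded. There $E$ is bounded and log-Lipschitz in $x$, with constants dominated by an integrable function of time, uniformly on $\mathcal X$. Hence the trajectories given by the lemma are unique in both directions of time, and their flow preserves Lebesgue measure.

\step{Step 3: The surviving particles.} Let $\psi_k:\R^{2d}\to[0,1]$ be continuous, equal to $1$ on $\bigcup_cQ_c^{2\delta_k}$, and zero outside $\bigcup_cQ_c^{\delta_k}$. Start a trajectory $\zeta_z$ from $z\in Q$ at time $0$. Suppose that at time $t_\alpha$, with $\alpha\in\mathcal C^k$, it is at a point $z_k\in Q$ in the frame of $\alpha$. If $\psi_k(z_k)=0$, stop and set $w^+(z)=0$. Otherwise $z_k$ lies in a unique $Q_c^{\delta_k}$, and by Lemma~\ref{lem.stage} we can continue with the word $\alpha c$. If we never stop, set $w^+(z)=\prod_k\psi_k(z_k)$. Define $w^-$ in the same way for negative times, and put $w=w^+w^-$.

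The $K^{dk}$ copies of $Q$ in generation $k$ have total volume $|Q|$. So the set of $z$ whose $k$-th factor is defined and less than $1$ has measure at most $C\delta_k$. We now fix $L_0$ so large that also $\int_Qw\ge|Q|/2$.

For $\kappa>0$, define $F_t(\zeta_z(t))=\kappa w(z)$ whenever $w(z)>0$ and $t$ lies in one of the stages of $\zeta_z$. Put $F=0$ elsewhere. Let $\rho'_{\alpha,c}$ be the spatial density of the particles during their stage $(\alpha,c)$. Their speed is at most $CL_k\lambda^k$, so by \eqref{eq.par}
\[
\rho'_{\alpha,c}\le C\kappa L_k^d\lambda^{dk}1_{P_{\alpha,c}}=C\kappa L_k^d\,q^{-2k}\tau_k^{-2}1_{P_{\alpha,c}} .
\]
For a small fixed $\kappa$, the family $(\rho'_{\alpha,c})$ satisfies \eqref{eq.trial}. We have defined a map from $\mathcal X$ to itself.

\step{Step 4: Self-consistency.} This map is continuous. Indeed, suppose that the trial families converge. The corresponding fields $E^n$ obey the uniform bounds of Step 2. Their integrals along any fixed continuous curve in $P_{\alpha,c}$ converge, by weak$^*$ convergence and the same bounds. By the Arzel\`a--Ascoli theorem and uniqueness, the trajectories converge through any finite number of stages completed by the limiting trajectory. As the $\psi_k$ are continuous, the products of the first $N$ factors of $w^\pm$ converge pointwise. These products differ from $w^\pm$ by at most $C\sum_{k\ge N}\delta_k$ in $L^1(Q)$, uniformly on $\mathcal X$. Hence the weights converge in $L^1$, and each $\rho'_{\alpha,c}$ converges weakly$^*$.

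The Schauder--Tychonoff theorem gives a fixed point. Let $F$ be the corresponding function, and let $S$ be the sum of all the $\sigma_{\alpha,*}$ and $\sigma_{\alpha,c}$. Then $E$ is the field of $\int F\,dv+S$. Property (F3) follows from (S) and Lemma~\ref{lem.stage}.

\step{Step 5: Mass and energy.} Any two of the intervals $[s_c,s_c+1/M]$ are equal or disjoint. Hence, at any time, at most $n_k=(4K^d/M)^k$ of the sets $T_\alpha$ with $\alpha\in\mathcal C^k$ are present. Let $F^{(k)}$ be the part of $F$ that is in a stage of generation $k$. Then
\[
\int(1+|v|^2)F_t^{(k)}dz\le Cn_kK^{-dk}L_k^2\lambda^{2k}\le C(16/K)^k .
\]
At a fixed time, the charges of $\alpha$ are dominated by a constant density on the section of $T_\alpha$, of total mass $m_k=CL_k^{d+4}\ell_k^d\tau_k^{-2}$. So the sum $\mu^{(k)}$ of all charges of generation $k$ satisfies
\[
\|\mu_t^{(k)}\|_1\le n_km_k=CL_k^{d+4}(4K\lambda^{2-d})^k\le C4^{-k}.
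\]
Given $\alpha\in\mathcal C^k$ and $j<k$, at most $K^{d(k-j)}$ words of length $k$ first differ from $\alpha$ at the letter $j+1$. Their sections are at distance at least $\ell_j$ from that of $T_\alpha$. The self-energy of one section is at most $Cm_k^2\ell_k^{2-d}$. By \eqref{eq.par},
\begin{align*}
\|\nabla\Gamma*\mu_t^{(k)}\|_2^2&\le Cn_km_k^2\sum_{j\le k}K^{d(k-j)}\ell_j^{2-d}\le Cn_km_k^2\ell_k^{2-d}\\
&=CL_k^{2d+8}(4K\lambda^{4-d})^k\le C4^{-k}.
\end{align*}
Thus the series over generations converge in the norms of (F1), uniformly in time.

The external charges of each generation are continuous with compact support. The partial sum $\sum_{k<N}F^{(k)}$ is bounded with bounded support. It is continuous in $L^1$ except at finitely many times, where particles pass to generation $N$. By the estimates above, these jumps and the jumps of its field tend to zero as $N\to\infty$. This proves (F1).

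\step{Step 6: The equation.} Fix $r>0$. The set of $z$ whose trajectory enters generation $k$ with speed at most $r$ has measure at most $CK^{dk}\ell_k^dr^d=Cr^d\lambda^{-dk}$. By the Borel--Cantelli lemma, the entry speeds tend to infinity for a.e.\ $z$ with $w(z)>0$, in both directions of time. Let $\varphi\in C_c^1(\R^{1+2d})$, and assume without loss of generality that $\beta(0)=0$. By preservation of measure,
\[
\iint\beta(F)(\de_t\varphi+b\cdot\nabla\varphi)\,dz\,dt=\int_{\{w>0\}}\beta(\kappa w(z))\int\frac d{dt}\varphi(t,\zeta_z(t))\,dt\,dz=0 .
\]
The integrals converge absolutely because $b\in L^1_{\rm loc}$. This proves (F2).
\end{proof}

\section{Proof of Theorem~\ref{thm.high}}\label{sec.iter}

In this section time runs over $\R/\mathbb Z$. For a forced solution we write $\mathfrak m(\sigma)=\max_t\int\sigma_t\,dx$ and $\En(t)=\int|v|^2f_t\,dz+\|E_t\|_2^2$. We modify $U$ only by functions $\phi$ with compact support in $O$ and $\Delta\phi_t\in L^1$. For these, $\G(-\Delta\phi_t)=\phi_t$ and $\int\Delta\phi_t\,dx=0$. So the total charge at each time is unchanged, and so is the force on the particles already present.

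\subsection{Turning external charge into plasma}

\begin{lem}\label{lem.conv}
There is $\vartheta=\vartheta(d)\in(0,1)$ with the following property. Given a forced solution $(f,\sigma)$ and $\eps>0$, there is a forced solution $(f',\sigma')$ such that:
\begin{enumerate}[(a)]
\item $U'-U$ has compact support in $O$, $O'\subset O$, and $\sigma'_t\not\equiv0$ whenever $\sigma_t\not\equiv0$;
\item $f'-f$ is a finite sum of translates of functions $F^{\tau,\ell}$ with $\tau<\eps$, each of which solves the transport equation with field $E'$;
\item $\int|v|^2(f'_t-f_t)\,dz+\|E_t'-E_t\|_2\le\eps$ for all $t$;
\item $\mathfrak m(\sigma')\le(1-\vartheta)\,\mathfrak m(\sigma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(F,S)$ be given by Proposition~\ref{prop.acc}, and let $W$ be its potential. Fix an integer $N\ge1$ and $m_*>0$ such that $\int F_t\,dz\ge m_*$ for $|t|\le1/N$. Fix $\theta\in C_c((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$. Put $\Lambda=1+\sup|2\nabla\chi\cdot\nabla W+W\Delta\chi|$, which is finite because the charges lie in $B_1$. We may assume that $\mathfrak m=\mathfrak m(\sigma)>0$.

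\step{Step 1: The cells.} By Dini's theorem there is $g\in C_c(O)$ with $0\le g\le\sigma$ and $\int g_t\ge\int\sigma_t-\mathfrak m/4$ for all $t$. Let $1/(2\tau)$ be a large integer. Consider the disjoint cells
\[
\{|t-t_0|<\tau,\ |x-x_0|<4\tau\},\qquad(t_0,x_0)=\big(2\tau(i+j_1/N),\,8\tau j\big),\quad i\in\mathbb Z,\ j\in\mathbb Z^d,
\]
and keep those whose center lies in ${\rm supp}\,g$. For small $\tau$ they lie in a fixed compact subset of $O$. In each cell put
\[
a=\tfrac12\sigma(t_0,x_0),\qquad\ell=(a\tau^{d+2}/\Lambda)^{1/d}.
\]
For small $\tau$ we have $\sigma>a$ on the cell. Also $\ell$ is comparable to $\tau^{1+2/d}$, so $\tau^2\ll\ell\ll\tau$ uniformly over the cells. Below, $C$ is independent of $\tau$ and of the cell.

\step{Step 2: One cell.} Translate the center to the origin. Write $\theta=\theta(t/\tau)$, $\chi_\ell=\chi(\cdot/\ell)$, $e_r=e(\cdot/r)$, and $\Psi=W^{\tau,\ell}-U+U(t,0)$. Define
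\[
\phi=\theta\Big\{\chi_\ell\Psi+\Gamma*\big(\Lambda\tau^{-2}e_\ell-a\,e_\tau\big)\Big\}.
\]
The function in parentheses is radial, and it has zero integral by the choice of $\ell$. Its potential is therefore constant on $B_\ell$ and has compact support in $B_{4\tau}$. In the cell set $U'=U+\phi$, $f'=F^{\tau,\ell}$, and
\[
\sigma'=(1-\theta\chi_\ell)\sigma+S^{\tau,\ell}+\theta\big(\Lambda\tau^{-2}e_\ell-2\nabla\chi_\ell\cdot\nabla\Psi-\Psi\Delta\chi_\ell\big)-\theta a\,e_\tau .
\]
Since $-\Delta U=\sigma$ in the cell, we get $-\Delta U'=\rho'+\sigma'$.

The terms with derivatives of $\chi_\ell$ are supported where $e_\ell=1$. Their sum is at most $(\Lambda-1)\tau^{-2}+C/\ell\le\Lambda\tau^{-2}$ in absolute value. For $\tau\le|x|<4\tau$ we have $\sigma'\ge\sigma-a>0$. Thus $\sigma'\ge0$.

In the inner cylinder $\{|t|<\tau/2,\ |x|<\ell\}$ we have $\nabla U'=\nabla W^{\tau,\ell}$ and $\sigma'=S^{\tau,\ell}$. Away from a compact subset of this cylinder, $f'$ vanishes and $\sigma'$ is continuous in the cell. We make this change in every cell and nowhere else. The old and new particles occupy disjoint sets, and each group sees its own field. So $(f',\sigma')$ is a forced solution, and (a) and (b) hold.

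\step{Step 3: The estimates.} By scaling, in each cell
\[
\int|v|^2F_t^{\tau,\ell}dz+\|\nabla\phi_t\|_2^2\le C\big(\ell^{d+2}\tau^{-4}+\ell^d+\tau^{d+2}\big)\le C\tau^{d+4/d}.
\]
At most $C\tau^{-d}$ cells are present at any time, and they are disjoint. This proves (c) for small $\tau$.

Fix $t$. For all $j$ with $j_1$ in a suitable residue class modulo $N$, there is a center $(t_0,8\tau j)$ with $|t-t_0|\le\tau/N$. At time $t$, the new particles in that cell have mass at least $m_*\tau^dg(t_0,8\tau j)/(2\Lambda)$. This also holds for the discarded cells, since $g$ vanishes at their centers. Summing over $j$ gives a Riemann sum, so that, uniformly in $t$,
\[
\int(f'_t-f_t)\,dz\ge\frac{m_*}{2\Lambda N8^d}\Big(\int g_t\,dx-o(1)\Big).
\]
Let $2\vartheta=\min\{1,m_*/(2\Lambda N8^d)\}$. As the total charge is unchanged, for small $\tau$ we obtain
\[
\int\sigma_t'\le\int\sigma_t-2\vartheta\Big(\int\sigma_t-\frac{\mathfrak m}2\Big)\le(1-\vartheta)\,\mathfrak m.\qedhere
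\]
\end{proof}

\subsection{Adjusting the energy}

\begin{lem}\label{lem.en}
Let $(f,\sigma)$ be a forced solution with $\sigma_t\not\equiv0$ for all $t$. Let $h>0$ be a continuous function of time, and let $\eps>0$. There is a forced solution $(f,\sigma')$, with the same set $O$ and the same total charge, such that $\|E'_t-E_t\|_2^2=h(t)$ and $|\En'-\En-h|\le\eps$.
\end{lem}
\begin{proof}
By compactness there are finitely many open intervals $J_i$ covering $\R/\mathbb Z$, distinct points $x_i$, and $r>0$, such that the balls $B_{4r}(x_i)$ are disjoint and $J_i\times B_{4r}(x_i)\Subset O$. Choose $0\le a_i\in C_c(J_i)$ with $\sum a_i^2=h$.

For $\ell<r$ let $\nu_\ell=\ell^{-d}e(\cdot/\ell)-r^{-d}e(\cdot/r)$. Then $\Gamma*\nu_\ell\in C_c^\infty(B_{4r})$, and $c_\ell=\|\nabla\Gamma*\nu_\ell\|_2^{-1}\to0$ as $\ell\to0$. Set
\[
\sigma'=\sigma+c_\ell\sum_ia_i(t)\,\nu_\ell(x-x_i).
\]
For small $\ell$ this is positive on $O$, and $\|E_t'-E_t\|_2^2=h(t)$. The cross term in the energy is $2\int U_t(\sigma'_t-\sigma_t)\,dx$. It is $O(c_\ell)$, because $U$ is bounded on compact subsets of $O$.
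\end{proof}

\subsection{The iteration}
\begin{proof}[Proof of Theorem~\ref{thm.high}]
The pair $(f^0,\sigma^0)=(0,\bar\rho)$ is a forced solution. Apply Lemma~\ref{lem.conv} repeatedly, with tolerances $\eps_n<\eps$ whose sum is small. We get forced solutions $(f^n,\sigma^n)$ with $f^n$ increasing in $n$ and
\[
\int(\rho_t^n+\sigma^n_t)\,dx=\int\bar\rho_t\,dx,\qquad\mathfrak m(\sigma^n)\le(1-\vartheta)^n\,\mathfrak m(\bar\rho).
\]
Hence, uniformly in time, $(1+|v|^2)f^n\to(1+|v|^2)f$ and $\sigma^n\to0$ in $L^1$, and $E^n\to E$ in $L^2$. By \eqref{eq.bal}, $E=-\nabla\G\rho$. Property (F2) passes to the limit, so $f$ is a renormalized solution of \eqref{eq.VP}. It satisfies (i) and (iii).

The function $f$ is a countable sum of copies $F^i$ of the accelerator. Once a copy is inserted, the force on its particles never changes. So each $F^i$ is a bounded distributional solution for the final field $E$, continuous in $L^1$. By Theorem~\ref{thm.lag} it is Lagrangian. It also vanishes outside a time interval of length less than $\eps$. Therefore a.e.\ $z$ with $F^i_s(z)>0$ lies in neither $A_{s,s+\eps}$ nor $A_{s,s-\eps}$. By Definition~\ref{defi.flow}(c), this proves (ii).

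To obtain (iii$'$), let $\Delta_n=\bar\En-\En^n$, where $\En^n$ is the energy of $(f^n,\sigma^n)$. By assumption $\Delta_0>0$. Before each use of Lemma~\ref{lem.conv}, apply Lemma~\ref{lem.en} with $h=\Delta_n/2$. This is allowed by Lemma~\ref{lem.conv}(a). With small enough tolerances,
\[
\tfrac14\Delta_n\le\Delta_{n+1}\le\tfrac34\Delta_n,\qquad\|E_t^{n+1}-E^n_t\|_2\le\Delta_n(t)^{1/2}+2^{-n}.
\]
The sequence converges as before. Its limit satisfies (i) and (ii), and $\En=\bar\En$.
\end{proof}

\begin{thebibliography}{HWX26}

\bibitem[Amb04]{Amb04} L. Ambrosio, \emph{Transport equation and Cauchy problem for BV vector fields}, Invent. Math. 158 (2004).

\bibitem[ACF15]{ACF15} L. Ambrosio, M. Colombo, A. Figalli, \emph{Existence and uniqueness of maximal regular flows for non-smooth vector fields}, Arch. Ration. Mech. Anal. 218 (2015).

\bibitem[ACF17]{ACF17} L. Ambrosio, M. Colombo, A. Figalli, \emph{On the Lagrangian structure of transport equations: the Vlasov--Poisson system}, Duke Math. J. 166 (2017). Numbering as in arXiv:1412.3608.

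\bibitem[AFP00]{AFP00} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[BB20]{BB20} S. Bianchini, P. Bonicatto, \emph{A uniqueness result for the decomposition of vector fields in $\R^d$}, Invent. Math. 220 (2020).

\bibitem[BBC16]{BBC16} A. Bohun, F. Bouchut, G. Crippa, \emph{Lagrangian flows for vector fields with anisotropic regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).

\bibitem[CI23]{CI23} L. Cesbron, M. Iacobelli, \emph{Global well-posedness of Vlasov--Poisson-type systems in bounded domains}, Anal. PDE 16 (2023).

\bibitem[CFS82]{CFS82} I. P. Cornfeld, S. V. Fomin, Ya. G. Sinai, \emph{Ergodic Theory}, Springer, 1982.

\bibitem[CLS52]{CLS52} E. D. Courant, M. S. Livingston, H. S. Snyder, \emph{The strong-focusing synchrotron: a new high energy accelerator}, Phys. Rev. 88 (1952).

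\bibitem[CDL08]{CDL08} G. Crippa, C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008).

\bibitem[DLS10]{DLS10} C. De Lellis, L. Sz\'ekelyhidi, \emph{On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 195 (2010).

\bibitem[DL89]{DL89} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).

\bibitem[FR18]{FR18} X. Fern\'andez-Real, \emph{The Lagrangian structure of the Vlasov--Poisson system in domains with specular reflection}, Comm. Math. Phys. 364 (2018). Numbering as in arXiv:1712.01138.

\bibitem[Guo93]{Guo93} Y. Guo, \emph{Global weak solutions of the Vlasov--Maxwell system with boundary conditions}, Comm. Math. Phys. 154 (1993).

\bibitem[HWX26]{HWX26} F. Huang, J. Wu, H. Xiong, \emph{Sharp nonuniqueness for the three-dimensional Vlasov--Poisson system}, arXiv:2612.09784.

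\bibitem[Kat26]{Kat26} E. Katriadakis, \emph{Global well-posedness for the four-dimensional repulsive Vlasov--Poisson system and for Vlasov--Riesz equations}, arXiv:2609.09512.

\bibitem[Lan72]{Lan72} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem[Mis00]{Mis00} S. Mischler, \emph{On the trace problem for solutions of the Vlasov equation}, Comm. Partial Differential Equations 25 (2000).

\bibitem[Sch93]{Sch93} V. Scheffer, \emph{An inviscid flow with compact support in space-time}, J. Geom. Anal. 3 (1993).

\bibitem[Shn97]{Shn97} A. Shnirelman, \emph{On the nonuniqueness of weak solution of the Euler equation}, Comm. Pure Appl. Math. 50 (1997).

\bibitem[Smi93]{Smi93} S. K. Smirnov, \emph{Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows}, Algebra i Analiz 5 (1993).

\bibitem[Wan26]{Wan26} Z. Wang, \emph{A critical density estimate for the Vlasov--Poisson system: energy conservation and moment propagation}, arXiv:2607.26840.

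\bibitem[Wu26]{Wu26} J. Wu, \emph{Moment propagation for the Vlasov--Poisson system with gyroscopic forces, velocity diffusion, and specular reflection}, arXiv:2610.21745.

\end{thebibliography}

\end{document}
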